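\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\N}{\mathrm N}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}[1]{\lVert #1\rVert_{\rm sp}}
\newcommand{\fro}[1]{\lVert #1\rVert_{\rm F}}
\newcommand{\tv}[1]{\lVert #1\rVert_{\rm TV}}
\newcommand{\te}{\tilde\epsilon_n}
\newcommand{\td}{\tilde\delta_n}

\title{Sharp conditions for selection consistency and the Bernstein--von Mises theorem in sparse linear regression with nuisance parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

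\begin{document}
\maketitle

\begin{abstract}
We study spike-and-slab posteriors in sparse Gaussian regression whose mean and covariance depend on a nuisance parameter. For a nuisance parameter of fixed dimension, Jeong and Ghosal proved selection consistency and a Bernstein--von Mises theorem when $s_0^5\log^3p=o(n)$, where $s_0$ is the sparsity. We prove both when $s_0\log p=o(n)$, and lower the signal threshold by a factor $\sqrt{s_0}$. For covariance parameters of any dimension, selection consistency and the normal approximation of individual coefficients need no growth condition beyond those giving posterior contraction. The joint approximation needs one more condition, which is sharp: for an unknown $m\times m$ covariance matrix and a balanced design it holds if and only if $s_0m=o(n)$. Without a signal threshold, the normal mixture approximation holds for parametric nuisance when $(s_0\log p)^2=o(n)$, and can fail when $(s_0\log p)^2\asymp n$. The proofs replace chaining by a decoupling inequality based on log-concavity.
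\end{abstract}

\tableofcontents

\section{Introduction}

Spike-and-slab posteriors are well understood when the error variance is known. Castillo et al.\ \cite{CSV} showed that they contract at the optimal rate, are close to a mixture of normal laws, and recover the support of a sufficiently strong signal. A single unknown variance can often be integrated out, which gives selection consistency \cite{YWJ,SL} and a Bernstein--von Mises type result \cite{SL} under mild sparsity. For generalized linear models with known dispersion, signals of order $\sqrt{(\log p)/n}$ are now known to suffice for selection \cite{LCM,LL}. Li and Lu \cite{LL} also obtain a Bernstein--von Mises theorem, in logistic regression when $s_0^2\log p=o(n)$. Richer nuisance parameters were considered in \cite{CLD}, for a symmetric error density, and in \cite{NJG}, for a covariance matrix.

The most general theory for Gaussian errors that we know is due to Jeong and Ghosal \cite{JG}. Their model is
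\begin{equation}\label{model}
Y_i=X_i\theta+\xi_{\eta,i}+\varepsilon_i,\qquad \varepsilon_i\sim\N_{m_i}(0,\Delta_{\eta,i})\ \text{independently},\qquad i=1,\dots,n,
\end{equation}
where $\theta\in\R^p$ is sparse, $p>n$, $m_i\le\overline m$, and $\eta$ is a nuisance parameter of arbitrary dimension. Their contraction theorem needs only $s_0\log p=o(n)$ when $\eta$ has fixed dimension. Their distributional approximation, selection consistency and Bernstein--von Mises theorem need $s_0^5\log^3p=o(n)$ in that case, and an entropy integral condition in general. For an unknown variance function, these results require H\"older smoothness $\alpha>2$, whereas contraction requires $\alpha>1/2$.

We determine how much of this gap is necessary, keeping their model and prior.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Optimal contraction for $\theta$, selection consistency, and the Bernstein--von Mises theorem for finitely many coordinates cost nothing beyond preliminary contraction, apart from conditions on the design and on the nuisance mean (Theorems \ref{t:con}, \ref{t:sel} and \ref{t:bvm}(a)).
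\item The joint Bernstein--von Mises theorem holds under one further condition, which is automatic for parametric nuisance (Theorem \ref{t:bvm}(b)). For an unstructured covariance matrix and a balanced design this condition is necessary, whatever procedure is used (Theorem \ref{t:low} and Corollary \ref{c:iff}).
\item The mixture approximation holds for parametric nuisance when $(s_0\log p)^2=o(n)$, and $o(n)$ cannot be replaced by $O(n)$ (Theorems \ref{t:mix} and \ref{t:low2}).
\end{enumerate}
The counterexample in (iii) has $s_0=1$ and $\log p\sim\sqrt n$. We do not determine the best exponent of $s_0$ for the mixture approximation when $p$ is polynomial in $n$.

The difficulty is that a posterior draw of $\eta$ depends on the noise. In \cite{JG} this is handled by a supremum over $\eta$. We instead condition on the draw. After a small modification of the posterior, the conditional law of the noise is even and strongly log-concave, whatever the prior. Harg\'e's inequality \cite{Har} then bounds convex functionals of the noise as if the draw were independent of it. To our knowledge this argument (Lemma \ref{l:dec}) is new. Evenness is the classical reason why feasible generalized least squares is unbiased \cite{Kak}. We also use Harville's observation \cite{Hv} that a flat prior on the coefficients produces the likelihood of the error contrasts. Our sum over supports uses fractional moments of Bayes factors, a device that also appears in \cite{LL}.

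\subsection{Examples}\label{s:ex}
The following models are taken from \cite{JG}, where they are described in full.

\begin{example}[Nuisance of fixed dimension]\label{e:fin}
There are four such models: multiple responses with missing components, where $\Delta_{\eta,i}$ is a principal submatrix of an unknown $\Sigma$; regression with measurement errors; parametric correlation, $\Delta_{\eta,i}=\sigma^2G_i(\rho)$; and mixed effects, $\Delta_{\eta,i}=\sigma^2I+Z_i\Psi Z_i^T$.
\end{example}
\begin{example}[Large precision matrices]\label{e:prec}
Here $m_i=m$ may grow, $\xi_{\eta,i}=0$ and $\Delta_{\eta,i}=\Psi^{-1}$. The matrix $\Psi$ is sparse in \cite{JG}. We also consider unstructured $\Psi$.
\end{example}
\begin{example}[Heteroskedastic regression]\label{e:het}
Here $m_i=1$, $\xi_{\eta,i}=0$ and $\Delta_{\eta,i}=v(z_i)$ for an unknown $\alpha$-H\"older function $v$.
\end{example}
\begin{example}[Partial linear regression]\label{e:plm}
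Here $m_i=1$, $\Delta_{\eta,i}=\sigma^2$ and $\xi_{\eta,i}=g(z_i)$ for an unknown $\alpha$-H\"older function $g$.
\end{example}

\subsection{Outline}
Section \ref{s:setup} fixes the notation and the prior. Section \ref{s:con} treats contraction. Section \ref{s:bvm} contains the approximation and selection theorems and the lower bounds. Section \ref{s:app} returns to the examples. Proofs are in the appendices.

\section{Setup, notations, and prior specification}\label{s:setup}

\subsection{Notation}
We stack the observations into $Y$, $X$ and $\xi_\eta$, and write $\Delta_\eta$ for the block diagonal covariance matrix. The truth is $(\theta_0,\eta_0)$, with expectation $\E_0$ and $\Delta_0=\Delta_{\eta_0}$. The support of $\theta$ is $S_\theta$ and its size is $s_\theta$. For $\theta_0$ these are $S_0$ and $s_0$. The Euclidean, spectral and Frobenius norms are $\|\cdot\|$, $\spn\cdot$ and $\fro\cdot$, and $\|X\|_*$ is the largest norm of a column of $X$. Covering numbers are written $N(\epsilon,\cdot,\cdot)$. Put
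\[
\phi_1(s)=\inf_{1\le s_v\le s}\frac{\sqrt{s_v}\,\|Xv\|}{\|X\|_*\|v\|_1},\qquad
\phi_2(s)=\inf_{1\le s_v\le s}\frac{\|Xv\|}{\|X\|_*\|v\|},
\]
\[
d_n^2(\eta,\eta')=n^{-1}\big\{\|\xi_\eta-\xi_{\eta'}\|^2+\fro{\Delta_\eta-\Delta_{\eta'}}^2\big\}.
\]
The standardized quantities are $\tilde X=\Delta_0^{-1/2}X$ and
\[
U=\Delta_0^{-1/2}(Y-X\theta_0-\xi_{\eta_0}),\quad \mu_\eta=\Delta_0^{-1/2}(\xi_\eta-\xi_{\eta_0}),\quad
\Omega_\eta=\Delta_0^{1/2}\Delta_\eta^{-1}\Delta_0^{1/2}=I+D_\eta .
\]
Thus $U$ is standard normal under the truth. All maps are assumed jointly measurable.

\subsection{Prior}
A support $S$ receives probability $q_S=\pi_p(|S|)/\binom p{|S|}$, and the coordinates in $S$ are independent with density $(\lambda/2)e^{-\lambda|x|}$. For positive constants $A_j$ and $L_j$,
\begin{equation}\label{prior}
A_1p^{-A_3}\le\frac{\pi_p(s)}{\pi_p(s-1)}\le A_2p^{-A_4},\qquad
\frac{\|X\|_*}{L_1p^{L_2}}\le\lambda\le\frac{L_3\|X\|_*}{\sqrt n}.
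\end{equation}
The parameter $\eta$ has an independent prior on a set $\cH$. We write $\cH(\epsilon)=\{\eta\in\cH:d_n(\eta,\eta_0)\le\epsilon\}$.

\section{Posterior contraction rates}\label{s:con}

\subsection{Preliminary contraction}
Our starting point is a possibly suboptimal rate for the full parameter.
\begin{enumerate}[label=(B\arabic*),leftmargin=3em]
\item We have $s_0\ge1$, and the eigenvalues of $\Delta_0$ are bounded away from $0$ and $\infty$. There are a constant $K\ge1$ and sequences $s_\star\ge s_0$, $a_n\ge1$, $e_n\to0$ such that $\epsilon_n^2=(s_\star\log p)/n$ satisfies $a_n\epsilon_n^2\to0$, and
\[
\spn{\Delta_\eta-\Delta_0}^2\lesssim e_n+a_nd_n^2(\eta,\eta_0)\quad(\eta\in\cH),\qquad
\E_0\Pi\big(\Theta_n(K)\times\cH(K\epsilon_n)\mid Y\big)\to1,
\]
where $\Theta_n(M)=\{\theta:s_\theta\le Ks_\star,\ \|X(\theta-\theta_0)\|^2\le Mn\epsilon_n^2\}$.
\end{enumerate}
This is supplied by Theorems 1 and 3 and inequality (5) of \cite{JG}. We recall them with a slightly stronger separation condition (iv).

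\begin{proposition}[\cite{JG}]\label{p:JG}
Let $s_0\ge1$, $\|\theta_0\|_\infty\lesssim\lambda^{-1}\log p$ and $\log\overline m\lesssim\log p$, and let the eigenvalues of $\Delta_0$ be as in {\rm(B1)}. Let $n\bar\epsilon_n^2\to\infty$, $s_\star=s_0\vee(n\bar\epsilon_n^2/\log p)$ and $\epsilon_n^2=(s_\star\log p)/n$. Let $a_n\ge1$ be nondecreasing with $a_n\epsilon_n^2\to0$. Then {\rm(B1)} holds under the following conditions.
\begin{enumerate}[label={\rm(\roman*)},itemsep=0pt]
\item On $\cH$, $\max_i\fro{\Delta_{\eta_1,i}-\Delta_{\eta_2,i}}^2\le(a_n/n)\fro{\Delta_{\eta_1}-\Delta_{\eta_2}}^2$. For some $\eta'\in\cH$, $e_n=a_n\max_i\fro{\Delta_{\eta',i}-\Delta_{\eta_0,i}}^2\to0$.
\item $\log\Pi(\cH(\bar\epsilon_n))\gtrsim-n\bar\epsilon_n^2$.
\item For a sufficiently large $B$ there are $\mathcal G_n\subset\cH$ and $\gamma_n$ with $\log\gamma_n\lesssim\log p$ such that $\spn{\Delta_\eta^{-1}}\le\gamma_n$ on $\mathcal G_n$, $\log N((6\overline m\gamma_nn^{3/2})^{-1},\mathcal G_n,d_n)\lesssim n\epsilon_n^2$, and $e^{Bn\epsilon_n^2}\Pi(\cH\setminus\mathcal G_n)\to0$.
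\item There is $\eta_*$ with $\|\xi_{\eta_*}-\xi_{\eta_0}\|^2\lesssim n\epsilon_n^2$ such that the cosine of the angle between $X(\theta-\theta_0)$ and $\xi_\eta-\xi_{\eta_*}$ stays away from $-1$, for $\eta\in\cH$ and $s_\theta$ at most a sufficiently large multiple of $s_\star$.
\end{enumerate}
\end{proposition}

\subsection{Optimal posterior contraction for $\theta$}
As in \cite{JG}, the nuisance mean is handled by a nonrandom orthogonal projection $H$ and a map $\tilde\eta(\theta,\eta)\in\cH$ satisfying
\[
\mu_{\tilde\eta(\theta,\eta)}=\mu_\eta+H\tilde X(\theta-\theta_0),\qquad \Delta_{\tilde\eta(\theta,\eta)}=\Delta_\eta .
\]
Let $\Pi_\theta$ be the prior law of $\tilde\eta(\theta,\eta)$ given $\theta$. Put $\bar X=(I-H)\tilde X$ and $u_\theta=\bar X(\theta-\theta_0)$. Let $P_S$ be the orthogonal projection onto the column space of $\bar X_S$. Set $\cH_n=\cH(M_0\epsilon_n)$, with $M_0\ge1$ so large that $\tilde\eta$ maps $\Theta_n(K)\times\cH(K\epsilon_n)$ into $\cH_n$.
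\begin{enumerate}[label=(B\arabic*),leftmargin=3em,start=2,itemsep=0pt]
\item For a sufficiently large $M$, $\phi_1(Ms_\star)\gtrsim1$, and $\|\bar Xv\|\gtrsim\|\tilde Xv\|$ whenever $s_v\le Ms_\star$.
\item For every fixed $M$, $\Pi_\theta\ll\Pi$ on $\Theta_n(M)$, and $\sup_{\Theta_n(M)\times\cH_n}|\log(d\Pi_\theta/d\Pi)|=O(1)$.
\item[(B3$^*$)] Condition (B3) holds with $o(1)$ in place of $O(1)$.
\end{enumerate}
The part of the nuisance mean that $H$ fails to remove is measured by
\[
b_n=\sup_{\eta\in\cH_n}\Big\{\|(I-H)\mu_\eta\|+\spn{(I-H)\Omega_\eta H}\big(n\epsilon_n^2+\operatorname{rank}H\big)^{1/2}\Big\}.
\]
The second term vanishes in all the examples, because $H$ commutes with $\Omega_\eta$. If there is no nuisance mean, we take $H=0$. Then $b_n=0$ and (B3$^*$) is trivial.

\begin{theorem}[Optimal contraction]\label{t:con}
Assume {\rm(B1)--(B3)} and $b_n^2\lesssim s_0\log p$. There are constants $K_1,K_2$ such that
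\[
\E_0\Pi\big(|S_\theta\cup S_0|\le K_1s_0,\ \|X(\theta-\theta_0)\|^2\le K_2s_0\log p\mid Y\big)\to1 .
\]
\end{theorem}

The $\ell_1$- and $\ell_2$-rates follow from the definitions of $\phi_1$ and $\phi_2$. The same conclusion is reached in Theorem 4 of \cite{JG} under an entropy integral condition and a separability condition, their (C10) and (C11). Neither is needed here.

\section{Bernstein--von Mises and selection consistency}\label{s:bvm}

\subsection{Shape approximation}
The approximating law of \cite{JG} is the normal mixture
\[
\Pi^\infty(d\theta)\propto\sum_{|S|\le Ks_\star}q_S(\lambda/2)^{|S|}\exp\big\{U^Tu_\theta-\tfrac12\|u_\theta\|^2\big\}\,d\theta_S\,\delta_0(d\theta_{S^c}).
\]
The rate $\epsilon_n$ includes the cost of finding the support. The next condition lets us use the rate belonging to $\eta$ alone. It is no restriction, since $\te=\epsilon_n$ is always allowed.
\begin{enumerate}[label=(B\arabic*),leftmargin=3em,start=4]
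\item Either $\te=\epsilon_n$, or $n^{-1/2}\le\te\le\epsilon_n$, $e_n\lesssim a_n\te^2$, $\Pi(\cH(\te))>0$, and for every fixed $c>0$, uniformly in $\te\le\epsilon\le M_0\epsilon_n$,
\[
\log N(c\epsilon,\cH(\epsilon),d_n)\lesssim n\te^2,\qquad \log\frac{\Pi(\cH(\epsilon))}{\Pi(\cH(\te))}\lesssim n\te\epsilon .
\]
\end{enumerate}
We put $\td^2=e_n+a_n\te^2$, which tends to zero. In regular parametric models one can take $\te=n^{-1/2}$, and then $\td\asymp n^{-1/2}$.

\begin{theorem}[Distributional approximation]\label{t:mix}
Assume {\rm(B1)}, {\rm(B2)}, {\rm(B3$^*$)} and {\rm(B4)}. If $\td s_0\log p\to0$ and $b_n^2s_0\log p\to0$, then
$\E_0\tv{\Pi(\theta\in\cdot\mid Y)-\Pi^\infty}\to0$.
\end{theorem}

\subsection{Model selection and the Bernstein--von Mises theorem}
\begin{enumerate}[label=(B\arabic*),leftmargin=3em,start=5,itemsep=0pt]
\item $s_0\lesssim p^a$ for some $a<A_4$.
\item $\min_{j\in S_0}|\theta_{0,j}|\ge K_3\sqrt{\log p}/\{\phi_2(K_1s_0)\|X\|_*\}$ for a sufficiently large $K_3$.
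\end{enumerate}
Condition (B5) is automatic if $A_4>1$. The corresponding conditions in \cite{JG} are $s_\star\lesssim p^a$ with $a<A_4-1$, and a threshold larger than (B6) by a factor of order $\sqrt{s_0}$. For standard designs, the order in (B6) is needed for support recovery even with known covariance \cite{W}.

\begin{theorem}[Selection]\label{t:sel}
Assume {\rm(B1)--(B3)}, {\rm(B5)} and $b_n^2=o(\log p)$. Then $\E_0\Pi(S_\theta\supsetneq S_0\mid Y)\to0$. If also {\rm(B6)} holds, then $\E_0\Pi(S_\theta\ne S_0\mid Y)\to0$.
\end{theorem}

Let $\Pi^{\rm or}$ be the component of $\Pi^\infty$ on $S_0$. Under it, $\theta_{S_0^c}=0$ and
\[
\theta_{S_0}\sim\N\big(\hat\theta,(\bar X_{S_0}^T\bar X_{S_0})^{-1}\big),\qquad
\hat\theta=\theta_{0,S_0}+(\bar X_{S_0}^T\bar X_{S_0})^{-1}\bar X_{S_0}^TU .
\]

\begin{theorem}[Bernstein--von Mises]\label{t:bvm}
Assume {\rm(B1)}, {\rm(B2)}, {\rm(B3$^*$)}, {\rm(B4)--(B6)} and $b_n\to0$.
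\begin{enumerate}[label={\rm(\alph*)},itemsep=0pt]
\item For any nonrandom $k\times p$ matrices $T$ with $k\td^2\to0$, and in particular for fixed $k$,
\[
\E_0\tv{\Pi(T\theta\in\cdot\mid Y)-\Pi^{\rm or}(T\theta\in\cdot)}\to0 .
\]
\item We have $\E_0\tv{\Pi(\theta\in\cdot\mid Y)-\Pi^{\rm or}}\to0$, provided that
\begin{equation}\label{lev}
\sup_{\eta\in\cH(M\te)}\fro{P_{S_0}D_\eta}\to0\quad\text{for every fixed }M .
\end{equation}
\end{enumerate}
\end{theorem}

Since $\hat\theta$ is exactly normal with the covariance above, part (a) shows that equal-tailed credible intervals for the nonzero coefficients have asymptotically nominal coverage. Condition \eqref{lev} holds if $s_0\td^2\to0$. It also holds if $n\te^2\max_i\spn{P_{ii}}\to0$, where $P_{ii}$ are the diagonal blocks of $P_{S_0}$, because $\fro{P_{S_0}D_\eta}^2\le\max_i\spn{P_{ii}}\fro{D_\eta}^2$.

\begin{remark}
Suppose that $s_0\ge1$ and $\operatorname{rank}H\lesssim s_\star\log p$, as in all the examples of \cite{JG}. Take $\te=\epsilon_n$. Their conditions (C8$^*$) and (C10$^*$) imply
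\[
s_\star^2\log p\,\sup_{\cH_n}\|(I-H)\mu_\eta\|^2\to0,\qquad \td s_\star^2\log p\to0 .
\]
These give every restriction on $b_n$ and $\td$ used above. Their (C7$^*$)--(C9$^*$) give (B2) and (B3$^*$). Hence, up to the values of constants, Theorems \ref{t:mix}--\ref{t:bvm} contain their Theorems 5--6 and Corollaries 2--3.
\end{remark}

\subsection{Necessity of the conditions}
The next two results apply to any data-dependent probability measure $\widehat\Pi$, Bayesian or not. Both concern models with $\xi_\eta=0$ and $H=0$.

\begin{theorem}[Lower bound, Bernstein--von Mises]\label{t:low}
Let $X_{S_0}$ have full column rank, and let $P$ project onto its column space. Let $E_1,\dots,E_d$ be symmetric block diagonal matrices with $\tr(E_jE_k)=\one\{j=k\}$. Put $D_a=\sum_ka_kE_k$ and $t_n=\sum_k\fro{PE_k}^2$. Suppose that $t_n\ge c_0>0$ and that, for all $a\in[-1,1]^d$ and all $k$,
\begin{equation}\label{cube}
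\spn{D_a}\le\tfrac14,\qquad \big|\tr\big[E_k\{I-(I+D_a)^{-1}\}\big]\big|\le C_0,\qquad \fro{PD_a}^2\le C_0t_n .
\end{equation}
Let $\E_a$ and $\Pi_a^{\rm or}$ correspond to $\theta_0$ and $\Delta_0=(I+D_a)^{-1}$. There is $c>0$, depending only on $c_0$ and $C_0$, such that every $\widehat\Pi$ satisfies
\[
\sup_{a\in[-1,1]^d}\E_a\tv{\widehat\Pi-\Pi_a^{\rm or}}\ge c .
\]
\end{theorem}

The quantity $t_n$ is the average of $\fro{PD_a}^2$ over $a\in\{-1,1\}^d$, so it is the counterpart of \eqref{lev}.

\begin{theorem}[Lower bound, mixture approximation]\label{t:low2}
Let $m_i=1$ and $\Delta_\eta=\sigma^2I$. Let $p$ be odd with $\log p\sim\sqrt n$, and take $\pi_p(s)\propto p^{-21s}$, $\lambda=\|X\|_*/\sqrt n$ and $s_\star=1$. There are designs satisfying {\rm(B2)}, and vectors $\theta_0$ with $s_0=1$ and $\|\theta_0\|_\infty\lesssim\lambda^{-1}\log p$, with the following property. No sequence $\widehat\Pi$ satisfies $\E_0\tv{\widehat\Pi-\Pi^\infty}\to0$ for both $\sigma_0^2=1$ and $\sigma_0^2=1+n^{-1/2}$.
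\end{theorem}

With an inverse gamma prior on $\sigma^2$, this example satisfies all the hypotheses of Theorem \ref{t:mix}, except that $\td s_0\log p\to1$.

\section{Applications}\label{s:app}

\subsection{Covariance and measurement error models}
Table \ref{tab} compares the growth conditions. In it, $1/c_n$ is a lower bound for the proportion of subjects in whom any given pair of responses is observed. For sparse precision matrices with $d$ edges, $s_\star\log p=s_0\log p\vee(m+d)\log n$. For heteroskedastic regression, $J\asymp(n/\log n)^{1/(2\alpha+1)}$ is the number of B-splines and $s_\star\log p=s_0\log p\vee J\log n$.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{lllll}
\hline
Model & Required in \cite{JG} & (I) Selection & (II) Joint & (III) Mixture\\
\hline
Missing components & $c_n(s_0^2\vee\log c_n)(s_0\log p)^3$ & $c_ns_0\log p$ & none & $c_n(s_0\log p)^2$\\
Rest of Example \ref{e:fin} & $s_0^5\log^3p$ & $s_0\log p$ & none & $(s_0\log p)^2$\\
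Sparse precision & $(s_\star\vee m)^2(s_\star\log p)^3$ & $s_\star\log p$ & $s_0s_\star\log p$ & $s_0^2s_\star\log^3p$\\
Heteroskedastic & $J(s_\star^2\vee J)(s_\star\log p)^3$ & $Js_\star\log p$ & $s_0J^2\log n$ & $(Js_0\log p)^2\log n$\\
\hline
\end{tabular}
\caption{Quantities required to be $o(n)$. Column (I) is the contraction condition of \cite{JG}. Columns (II) and (III) are in addition to it.}\label{tab}
\end{table}

\begin{corollary}\label{c:ex}
Consider a model in Table \ref{tab}, with the prior and the assumptions of parts {\rm(a)--(b)} of the corresponding theorem among Theorems 7--12 of \cite{JG}. For parametric correlation, let $m_i\ge2$. Assume {\rm(B2)}.

Then the conclusion of Theorem \ref{t:con} holds. Under {\rm(B5)--(B6)}, so do selection consistency and Theorem \ref{t:bvm}{\rm(a)} for fixed $k$, and column {\rm(II)} gives the joint Bernstein--von Mises theorem. Column {\rm(III)} gives the mixture approximation, without {\rm(B5)--(B6)}.
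\end{corollary}

For a variance function, all these conclusions are thus available for every $\alpha>1/2$.

\subsection{Unstructured precision matrices}
In Example \ref{e:prec}, give $\Psi$ the uniform prior on the symmetric matrices with eigenvalues in $[1/3,3]$. Let $\Psi_0$ have eigenvalues in $[1/2,2]$. Call the design \emph{balanced} if the $m\times m$ matrix
\[
\mathcal W=\sum_{i=1}^nX_{i,S_0}(X_{S_0}^TX_{S_0})^{-1}X_{i,S_0}^T,
\]
whose trace is $s_0$, satisfies $\spn{\mathcal W}\lesssim s_0/m$.

\begin{corollary}\label{c:iff}
Let $s_0\ge1$, $s_0\log p+m^2\log n=o(n)$ and $\|\theta_0\|_\infty\lesssim\lambda^{-1}\log p$. Assume {\rm(B2)} with $s_\star\log p=s_0\log p\vee m^2\log n$, together with {\rm(B5)} and {\rm(B6)}. Then selection consistency and Theorem \ref{t:bvm}{\rm(a)} for fixed $k$ hold.

For a balanced design, the joint Bernstein--von Mises theorem holds along every such sequence $\Psi_0$ if and only if $s_0m=o(n)$. If $s_0m\ne o(n)$, no other procedure achieves it along every such sequence either.
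\end{corollary}

\subsection{Partial linear models}
In Example \ref{e:plm}, let $g=\beta^TB_J$ for $J$ B-splines of order at least $\alpha$. Take $\beta\sim\N(0,\tau^2I_J)$ with $1\le\tau^2\le n$, and an inverse gamma prior for $\sigma^2$. As in \cite{JG}, assume that the spline design matrix $W_J$ has $W_J^TW_J$ with eigenvalues of order $n/J$. Let $H$ project onto its column space, and put $s_\star\log p=s_0\log p\vee J\log n$.

\begin{corollary}\label{c:plm}
Let $s_0\ge1$, $\sigma_0^2\asymp1$ and $\|\theta_0\|_\infty\lesssim\lambda^{-1}\log p$. Assume {\rm(B2)}, $\epsilon_n\to0$, $J\epsilon_n/\tau^2\to0$ and $nJ^{-2\alpha}\to0$.

Under {\rm(B5)--(B6)}, selection consistency and Theorem \ref{t:bvm}{\rm(a)} for fixed $k$ hold, and the joint theorem holds if $s_0J\log n=o(n)$. The mixture approximation holds if $(s_0\log p)^2J\log n=o(n)$ and $nJ^{-2\alpha}s_0\log p\to0$.
\end{corollary}

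With $\tau^2=n$ and a suitable $J$, this covers every $\alpha>1/2$. The result of \cite{JG} has $\tau=1$ and requires $\alpha>3/2$.

\appendix

\section{Proofs for the main results}
The letters $c$ and $C$ denote positive constants that may change from line to line. Inequalities are asserted for large $n$.

\subsection{A decoupling inequality}
Let $Z\sim\N(0,I)$ in a finite-dimensional Euclidean space. Suppose that a probability measure $\rho$ has an even log-concave density with respect to $\N(0,2I)$. Then
\begin{equation}\label{facts}
\int F\,d\rho\le\E F(\sqrt2Z)\quad\text{for convex }F,\qquad
\int e^{f-\int f\,d\rho}\,d\rho\le e^{\kappa^2}\quad\text{for $\kappa$-Lipschitz }f .
\end{equation}
The first inequality is Harg\'e's \cite{Har}. The second follows from the Bakry--\'Emery criterion and Herbst's argument \cite[Chapter 5]{Led}.

\begin{lemma}\label{l:dec}
Let $\nu$ be a finite nonzero measure. For each $\eta$, let $B_\eta$ be symmetric with $\spn{B_\eta}\le1/8$, and let $f_\eta$ be concave and $\kappa$-Lipschitz with $f_\eta(0)=0$. Define probability measures
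\[
\varpi_z(d\eta)\propto\exp\{-\tfrac12z^TB_\eta z+f_\eta(z)\}\,\nu(d\eta).
\]
If $G(z,\eta)\ge0$ is convex in $z$, then
\[
\E\int G(Z,\eta)\,\varpi_Z(d\eta)\le e^{10\kappa^2}\sup_\eta\big\{\E G^2(\sqrt2Z,\eta)\big\}^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $\tilde f_\eta(z)=\sup_y\{f_\eta(y)-\|y-z\|^2/8\}$. This function is concave and $\kappa$-Lipschitz, $\tilde f_\eta+\|z\|^2/8$ is convex, and $0\le\tilde f_\eta-f_\eta\le2\kappa^2$. If $\tilde\varpi_z$ is defined with $\tilde f_\eta$, then $\varpi_z\le e^{2\kappa^2}\tilde\varpi_z$.

Split $\tilde f_\eta=f_\eta^++f_\eta^-$ into even and odd parts. Define $\varpi_z^+$ using $f_\eta^+$, and let $M(z)$ be its normalizing constant. Each function
\[
-\tfrac12z^TB_\eta z+f_\eta^+(z)+\tfrac3{16}\|z\|^2
\]
is convex. By H\"older's inequality, so is $\log M(z)+\frac3{16}\|z\|^2$.

Let $\mathbb Q$ be the joint law of $Z$ and a draw $\eta$ from $\varpi_Z^+$. Given $\eta$, the negative log-density of $Z$ is, up to a constant,
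\[
\tfrac14\|z\|^2+\Big\{\tfrac1{16}\|z\|^2+\tfrac12z^TB_\eta z\Big\}+\big\{-f_\eta^+(z)\big\}+\Big\{\log M(z)+\tfrac3{16}\|z\|^2\Big\}.
\]
Each expression in braces is even and convex, so \eqref{facts} applies conditionally on $\eta$. The odd function $f_\eta^-$ has conditional mean zero. Therefore
\[
\E_{\mathbb Q}G^2\le\sup_\eta\E G^2(\sqrt2Z,\eta),\qquad \E_{\mathbb Q}e^{\pm4f_\eta^-(Z)}\le e^{16\kappa^2}.
\]
The density of $\tilde\varpi_Z$ with respect to $\varpi_Z^+$ is $r=e^{f_\eta^-(Z)}/\int e^{f_{\eta'}^-(Z)}\varpi_Z^+(d\eta')$. The Cauchy--Schwarz and Jensen inequalities give
\[
\E_{\mathbb Q}r^2\le\big(\E_{\mathbb Q}e^{4f^-}\,\E_{\mathbb Q}e^{-4f^-}\big)^{1/2}\le e^{16\kappa^2}.
\]
Finally, $\E\int G\,d\tilde\varpi_Z=\E_{\mathbb Q}(rG)\le e^{8\kappa^2}(\E_{\mathbb Q}G^2)^{1/2}$.
\end{proof}

\subsection{Reduction of the posterior}\label{s:red}
Let $\bar s=Ks_\star$ and $\delta_n=\sup_{\cH_n}\spn{D_\eta}$. By (B1), $\delta_n\to0$. Write $\langle z,z'\rangle_\eta=z^T\Omega_\eta z'$, with norm $\|\cdot\|_\eta$. By (B2) and \eqref{prior}, there is $\kappa_n\asymp\sqrt{s_\star/n}\to0$ such that, for $\eta\in\cH_n$ and $s_v\le\bar s+s_0$,
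\begin{equation}\label{kappa}
\|\bar Xv\|\asymp\|Xv\|,\qquad \lambda\|v\|_1\le\kappa_n\min\{\|\bar Xv\|,\|\bar Xv\|_\eta\}.
\end{equation}

On $\{s_\theta\le\bar s\}\times\cH_n$ define the random probability measure
\[
\Pi^\circ(d\theta,d\eta)\propto\det(\Omega_\eta)^{1/2}\exp\{-\tfrac12\|U-\mu_\eta-u_\theta\|_\eta^2\}\,\Pi(d\theta)\Pi(d\eta).
\]
We have $\tilde X(\theta-\theta_0)+\mu_\eta=u_\theta+\mu_{\tilde\eta(\theta,\eta)}$. Hence, on $\Theta_n(M)\times\cH_n$, the posterior of $(\theta,\tilde\eta(\theta,\eta))$ is proportional to $(d\Pi_\theta/d\Pi)\Pi^\circ$. For $M\ge K$, the posterior mass of this set tends to one by (B1).

We show below that Theorem \ref{t:con} holds for $\Pi^\circ$, so the $\Pi^\circ$-mass of this set also tends to one for large $M$. Under (B3), sets that are negligible for $\Pi^\circ$ are then negligible for the posterior. Under (B3$^*$), the two laws of $\theta$ are at total variation distance $o_P(1)$. It therefore suffices to prove Theorems \ref{t:con}--\ref{t:bvm} for $\Pi^\circ$.

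The vector $Z=(I-H)U$ is standard normal in $\mathbb V=\operatorname{range}(I-H)$ and independent of $HU$. With probability tending to one, $\|HU\|^2\le2\operatorname{rank}H+n\epsilon_n^2$. Whenever we work with $Z$, we fix such a value of $HU$, compress operators to $\mathbb V$, and let $\E$ denote expectation over $Z$. All bounds are uniform in $HU$.

Let $\bar\mu_\eta$ be the $\eta$-orthogonal projection of $\mu_\eta-HU$ onto $\mathbb V$. Then
\[
\|\bar\mu_\eta\|\lesssim\|(I-H)\Omega_\eta(\mu_\eta-HU)\|\lesssim b_n .
\]
By Pythagoras' theorem, there is a finite measure $\nu$ on $\cH_n$, not depending on $Z$, such that $\Pi^\circ(S_\theta=S,d\eta)\propto q_S\cM_S(\eta)\nu(d\eta)$, where
\[
\cM_S(\eta)=(\lambda/2)^{|S|}\int\exp\{-\tfrac12\|Z-\bar\mu_\eta-u_\theta\|_\eta^2-\lambda\|\theta\|_1\}\,d\theta_S .
\]
From now on, $\varpi_Z(d\eta)\propto\cM_{S_0}(\eta)\nu(d\eta)$ is the law of $\eta$ under $\Pi^\circ$ given $S_\theta=S_0$.

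For a support $R$, let $V_R$ be the column space of $\bar X_R$. Define symmetric operators by
\[
z^TK_{R,\eta}z=\min_{x\in V_R}\|z-x\|_\eta^2,\qquad B_{R,\eta}=K_{R,\eta}-(I-P_R).
\]
Since $|\|x\|_\eta^2-\|x\|^2|\le\delta_n\|x\|^2$, we have $\spn{B_{R,\eta}}\le\delta_n$.

Let the columns of $Q$ be an orthonormal basis of $V_{S_0}$. On the support $S_0$ use the coordinates $w=Q^Tu_\theta$. The function $\psi(w)=\lambda\|\theta\|_1$ is convex, and it is $\kappa_n$-Lipschitz by \eqref{kappa}. Put
\[
\Gamma_\eta=Q^T\Omega_\eta Q,\quad
\hat w_\eta=\Gamma_\eta^{-1}Q^T\Omega_\eta(Z-\bar\mu_\eta),\quad
\ell_\eta=\log\int e^{-\psi}\,d\N(\hat w_\eta,\Gamma_\eta^{-1}).
\]
Up to a factor not depending on $Z$,
\[
\cM_{S_0}(\eta)=\exp\{-\tfrac12(Z-\bar\mu_\eta)^TK_{S_0,\eta}(Z-\bar\mu_\eta)+\ell_\eta\}.
\]
As a function of $Z$, $\ell_\eta$ is $C\kappa_n$-Lipschitz, and it is concave by Pr\'ekopa's theorem. The factor $\exp\{-\frac12Z^T(I-P_{S_0})Z\}$ cancels on normalization. So Lemma \ref{l:dec} applies with $B_\eta=B_{S_0,\eta}$ and $\kappa\lesssim b_n+\kappa_n$. For $G\ge0$ convex in $z$,
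\begin{equation}\label{star}
\E\int G(Z,\eta)\,\varpi_Z(d\eta)\le e^{C(1+b_n^2)}\sup_\eta\{\E G^2(\sqrt2Z,\eta)\}^{1/2}.
\end{equation}
In particular, let $W_\eta$ have rank at most $j$ and spectral norm $O(\delta_n)$. For any fixed $C'$ and large $n$,
\begin{equation}\label{quad}
\E\int e^{C'\|W_\eta Z\|^2}\varpi_Z(d\eta)\le 2^je^{C(1+b_n^2)} .
\end{equation}

\subsection{Proof of Theorems \ref{t:con} and \ref{t:sel}}
Let $R\subset F$ with $|F|\le\bar s+s_0$, and put $P_{F|R}=P_F-P_R$. Let $v_{F|R}(z)$ be the $\eta$-norm of the $\eta$-orthogonal projection of $z$ onto the $\eta$-orthogonal complement of $V_R$ in $V_F$.

Every element $x$ of this complement is the $\eta$-residual on $V_R$ of some $e$ in the range of $P_{F|R}$. For such a pair,
\[
\langle z,x\rangle_\eta=z^TK_{R,\eta}e=z^Te+z^TB_{R,\eta}e,\qquad \|x\|_\eta^2\ge(1-\delta_n)\|e\|^2 .
\]
Therefore
\begin{equation}\label{proj}
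v_{F|R}(z)\le(1-\delta_n)^{-1/2}\big(\|P_{F|R}z\|+\|P_{F|R}B_{R,\eta}z\|\big).
\end{equation}

\begin{lemma}\label{l:nest}
With $j=|F\setminus R|$ and $y=Z-\bar\mu_\eta+\bar X\theta_0$,
\[
p^{-Cj}\exp\Big\{\frac{v_{F|R}^2(y)}{2(1+\kappa_n)}\Big\}\le\frac{\cM_F(\eta)}{\cM_R(\eta)}\le\exp\Big\{\frac{v_{F|R}^2(y)}{2(1-\kappa_n)}\Big\}.
\]
\end{lemma}

\begin{proof}
We may assume $j\ge1$. Put $T=F\setminus R$, and write $\bar X_T=\bar X_RA+X^\perp$ with $X^\perp$ $\eta$-orthogonal to $V_R$. Let $\Gamma=X^{\perp T}\Omega_\eta X^\perp$. By \eqref{kappa}, the eigenvalues of $\Gamma$ are at least $\lambda^2/\kappa_n^2$. Its diagonal entries are at most $C\|X\|_*^2$. Hadamard's inequality and \eqref{prior} then give
\begin{equation}\label{det}
p^{-Cj}\le\lambda^j\det(\Gamma)^{-1/2}\le\kappa_n^j .
\end{equation}
Substitute $\theta_R'=\theta_R+A\theta_T$. With $x=X^\perp\theta_T$,
\[
\|y-\bar X_F\theta_F\|_\eta^2=\|y-\bar X_R\theta_R'\|_\eta^2-2\langle y,x\rangle_\eta+\|x\|_\eta^2 .
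\]
Applying \eqref{kappa} to the vector $(-A\theta_T,\theta_T)$ gives
\[
\lambda\big|\|\theta_F\|_1-\|\theta_R'\|_1\big|\le\kappa_n\|x\|_\eta\le\kappa_n(1+\|x\|_\eta^2)/2 .
\]
Integrating over $\theta_T$ shows that $\cM_F/\cM_R$ lies between the two values of
\[
e^{\pm\kappa_n/2}\Big(\frac\lambda2\Big)^j\det(\Gamma)^{-1/2}\Big(\frac{2\pi}{1\mp\kappa_n}\Big)^{j/2}\exp\Big\{\frac{v_{F|R}^2(y)}{2(1\mp\kappa_n)}\Big\}.
\]
Now use \eqref{det}.
\end{proof}

For $|S|\le\bar s$, write $F=S\cup S_0$, $k=|S\setminus S_0|$, $l=|S_0\setminus S|$ and $\omega_S=\|(I-P_S)\bar X\theta_0\|$. Let $\mathcal E$ be the event that
\[
\|P_{F|S_0}Z\|^2\vee\|P_{F|S}Z\|^2\le12(k+l)\log p\qquad\text{for all such }S .
\]
At most $p^j$ supports have $k+l=j$, and $\Pr(\chi_j^2>x)\le2^{j/2}e^{-x/4}$. Hence $\Pr(\mathcal E)\to1$.

\begin{lemma}\label{l:mod}
For every $\gamma>0$ there are $c,C>0$ such that, for all $S\ne S_0$ with $|S|\le\bar s$,
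\[
\E\big[\one_{\mathcal E}\Pi^\circ(S_\theta=S)\big]\le\binom{p-s_0}k^{-1}\binom{s_0+k}k\,p^{-(A_4-\gamma)k+Cl}\exp\{C(1+b_n^2)-c\,\omega_S^2\}.
\]
\end{lemma}

\begin{proof}
We have $\Pi^\circ(S_\theta=S)\le(q_S/q_{S_0})\int(\cM_S/\cM_{S_0})\,d\varpi_Z$. Passing through $F$ in \eqref{prior} gives
\begin{equation}\label{qq}
\frac{q_S}{q_{S_0}}\le\binom{p-s_0}k^{-1}\binom{s_0+k}k(A_2p^{-A_4})^kp^{Cl}.
\end{equation}
Put $x_1=\|P_{F|S_0}Z\|$, $x_2=\|P_{F|S}Z\|$ and
\[
x_3^2=\|P_{F|S_0}B_{S_0,\eta}Z\|^2+\|P_{F|S}B_{S,\eta}Z\|^2 .
\]
Note that $v_{F|S_0}(\bar X\theta_0)=0$ and $v_{F|S}^2(\bar X\theta_0)\ge\omega_S^2/2$. So \eqref{proj} yields
\[
v_{F|S_0}(y)\le(1-\delta_n)^{-1/2}(x_1+x_3)+Cb_n,\qquad
v_{F|S}^2(y)\ge\omega_S^2/4-C(x_2^2+x_3^2+b_n^2).
\]
Fix $t\in(0,1/4)$. Apply Lemma \ref{l:nest} to $\cM_F/\cM_{S_0}$ and to $\cM_F/\cM_S$, and use $1/\{2(1+\kappa_n)\}\ge t$ in the latter. This gives
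\[
\frac{\cM_S}{\cM_{S_0}}\le p^{Cl}\exp\Big\{\frac{1+t}2x_1^2+Ctx_2^2+C_t(x_3^2+b_n^2)-\frac t4\omega_S^2\Big\},
\]
where $C$ does not depend on $t$. On $\mathcal E$, the right side is at most
\[
p^{Cl+Ctk}\exp\Big\{\frac{1-t}2x_1^2+C_t(x_3^2+b_n^2)-\frac t4\omega_S^2\Big\}.
\]
Now $x_1^2\sim\chi_k^2$ does not involve $\eta$, and $\E e^{(1-t^2)x_1^2/2}=t^{-k}$. H\"older's inequality with exponents $1+t$ and $1+1/t$, Jensen's inequality and \eqref{quad} give
\[
\E\Big[e^{(1-t)x_1^2/2}\int e^{C_tx_3^2}\,d\varpi_Z\Big]\le t^{-k}2^{k+l}e^{C(1+b_n^2)}.
\]
Choose $t$ with $Ct\le\gamma/2$, absorb $(2A_2/t)^k$ into $p^{\gamma k/2}$, and combine with \eqref{qq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:con}]
There are $\binom{p-s_0}k\binom{s_0}l$ supports with given $(k,l)$, and $\binom{s_0+k}k\le2^{s_0+k}$. Apply Lemma \ref{l:mod} with $\gamma=A_4/2$. On $\mathcal E$, the expected mass of $\{|F|>K_1s_0\}$ is at most
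\[
p^{Cs_0}\sum_{k>(K_1-1)s_0}(2p^{-A_4/2})^k,
\]
which tends to zero for large $K_1$.

Now let $|F|\le K_1s_0$, and allow $S=S_0$. Let $\cM_S'$ be the part of the integral $\cM_S$ over $\{\|X(\theta-\theta_0)\|^2>K_2s_0\log p\}$. Divide both $\cM_S'$ and $\cM_{S_0}$ by $\exp\{-\frac12\|Z-\bar\mu_\eta\|_\eta^2-\lambda\|\theta_0\|_1\}$. By \eqref{kappa}, the exponents in the integrands then lie between the two values of
\[
\langle Z-\bar\mu_\eta,u_\theta\rangle_\eta-\tfrac12\|u_\theta\|_\eta^2\pm\kappa_n\|u_\theta\|_\eta .
\]
For $\cM_{S_0}$, symmetrizing in $u_\theta$ removes the linear term from a lower bound. Then \eqref{det} with $R=\emptyset$ gives the lower bound $p^{-Cs_0}$.

For $\cM_S'$, the exponent is at most $(v+\kappa_n)^2-\|u_\theta\|_\eta^2/4$, where $v=v_{F|\emptyset}(Z-\bar\mu_\eta)$. Use half of the last term to integrate, again with \eqref{det}, and bound the other half on the domain of integration. We obtain
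\[
\cM_S'/\cM_{S_0}\le p^{Cs_0-cK_2s_0}e^{2v^2}.
\]
On $\mathcal E$, we have $\|P_FZ\|^2=\|P_{F|S_0}Z\|^2+\|P_{S_0}Z\|^2\lesssim s_0\log p$; the second term is covered by taking $S=\emptyset$ in the definition of $\mathcal E$. Thus \eqref{proj} and \eqref{quad} give $\E[\one_{\mathcal E}\int e^{2v^2}d\varpi_Z]\le p^{Cs_0}$. The number of supports and the ratios $q_S/q_{S_0}$ are also at most $p^{Cs_0}$. A large $K_2$ completes the proof.
\end{proof}

The same proof applies to $\Pi^\infty$. It corresponds to $\Omega_\eta=I$ and $\bar\mu_\eta=0$, with the factor $e^{-\lambda\|\theta\|_1}$ omitted.

\begin{proof}[Proof of Theorem \ref{t:sel}]
Take $\gamma<A_4-a$ in Lemma \ref{l:mod}. We have $\binom{s_0+k}k\le(s_0+1)^k$, and $\beta_n=(s_0+1)p^{-A_4+\gamma}\le p^{-c}$. On $\mathcal E$, the strict supersets of $S_0$ have expected mass at most
\[
e^{C(1+b_n^2)}\sum_{k\ge1}\beta_n^k\le p^{-c+o(1)}\to0 .
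\]
For $l\ge1$, Theorem \ref{t:con} lets us assume $|F|\le K_1s_0$. If $v$ is supported on $S$, then $\theta_0-v$ is supported on $F$ and agrees with $\theta_0$ on $S_0\setminus S$. By \eqref{kappa} and (B6), $\omega_S^2\ge cK_3^2\,l\log p$. These supports therefore have expected mass at most
\[
p^{o(1)}\sum_{k\ge0}\beta_n^k\sum_{l\ge1}p^{(C-cK_3^2)l},
\]
which tends to zero for large $K_3$.
\end{proof}

\subsection{Proof of Theorems \ref{t:mix} and \ref{t:bvm}}
We first improve the rate for $\eta$, by the shell argument of \cite{GGV} with a perturbed likelihood. In the following lemma we do not condition on $HU$.

\begin{lemma}\label{l:rate}
Assume {\rm(B1)}, {\rm(B4)} and $b_n\lesssim1$. Let $P$ be $0$ or $P_{S_0}$, and put $V=(I-P)U$. Let $L_\eta$ be the likelihood ratio, based on $V$, of $U\sim\N(\mu_\eta,\Omega_\eta^{-1})$ against $U\sim\N(0,I)$. Let $h_\eta$ be random with $|h_\eta|\le\zeta_\eta(V)$. Suppose that, under both laws,
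\[
\log\E e^{2\zeta_\eta(V)}\lesssim1+\sqrt n\,d_n(\eta,\eta_0),\qquad \eta\in\cH_n .
\]
Then the probability measure $\Pi'(d\eta)\propto L_\eta e^{h_\eta}\Pi(d\eta)$ on $\cH_n$ satisfies
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\E_0\Pi'\big(d_n(\eta,\eta_0)>M\te\big)=0 .
\]
\end{lemma}

\begin{proof}
There is nothing to prove if $\te=\epsilon_n$. Otherwise put $r_n=\sqrt n\,\te\ge1$, and take $M$ to be a large integer. On $\cH(\te)$, the Kullback--Leibler divergence $-\E_0\log L_\eta$ is $O(r_n^2)$. Also $\E_0(\log L_\eta)_+\le1$. Hence $\E_0(|\log L_\eta|+\zeta_\eta)\lesssim r_n^2$. By the Jensen and Markov inequalities, with probability at least $1-C/M$,
\begin{equation}\label{den}
\int_{\cH_n}L_\eta e^{h_\eta}\,d\Pi\ge\Pi(\cH(\te))\,e^{-Mr_n^2}.
\end{equation}

Put $\Sigma_\eta'=(I-P)(\Omega_\eta^{-1}-I)(I-P)$, $\mu_\eta'=(I-P)\mu_\eta$ and $\varrho_\eta^2=\fro{\Sigma_\eta'}^2+\|\mu_\eta'\|^2$. Since $\|P\mu_\eta\|\le b_n$,
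\[
\varrho_\eta^2\ge cn\,d_n^2(\eta,\eta_0)-2s_0\spn{\Omega_\eta^{-1}-I}^2-b_n^2 .
\]
The middle term is at most $Cs_0a_n\{\te^2+d_n^2(\eta,\eta_0)\}$, and $s_0a_n=o(n)$. So for $j\ge M$, we have $\varrho_\eta\asymp jr_n$ on the shell
\[
\mathcal S_j=\{\eta\in\cH_n:j\te<d_n(\eta,\eta_0)\le(j+1)\te\}.
\]
By (B4), $\mathcal S_j$ splits into at most $e^{Cr_n^2}$ pieces, each containing a point $\eta_1$ such that
\[
\fro{\Sigma_\eta'-\Sigma_{\eta_1}'}^2+\|\mu_\eta'-\mu_{\eta_1}'\|^2\le\varrho_{\eta_1}^2/16
\]
throughout the piece. Consider the statistic $V^T\Sigma_{\eta_1}'V-\tr\Sigma_{\eta_1}'+\mu_{\eta_1}'^TV$. Its mean is zero under the truth. Under any $\eta$ in the piece, its mean is
\[
\tr(\Sigma_{\eta_1}'\Sigma_\eta')+\mu_{\eta_1}'^T\mu_\eta'+\mu_\eta'^T\Sigma_{\eta_1}'\mu_\eta'\ge(\tfrac34-C\delta_n)\varrho_{\eta_1}^2\ge\varrho_{\eta_1}^2/2 .
\]
Reject when it exceeds $\varrho_{\eta_1}^2/4$. By Bernstein's inequality for Gaussian quadratic polynomials, both error probabilities are at most $2e^{-cj^2r_n^2}$.

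Let $\varphi_j$ be the maximum of these tests over the pieces. Then $\E_0\varphi_j\le2e^{Cr_n^2-cj^2r_n^2}$. A change of measure and the Cauchy--Schwarz inequality give
\[
\E_0\big[(1-\varphi_j)L_\eta e^{\zeta_\eta}\big]\le e^{Cjr_n-cj^2r_n^2},\qquad \eta\in\mathcal S_j .
\]
By (B4), $\Pi(\mathcal S_j)\le e^{Cjr_n^2}\Pi(\cH(\te))$. Together with \eqref{den}, the expectation in the lemma is at most $C/M+C\sum_{j\ge M}e^{(Cj-cj^2)r_n^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mix}]
Let $\Theta^0$ be the set in Theorem \ref{t:con}, intersected with $\{s_\theta\le\bar s\}$. Its mass tends to one under both $\Pi^\circ$ and $\Pi^\infty$. On $\Theta^0$,
\[
\|\theta-\theta_0\|_1\lesssim s_0\sqrt{\log p}/\|X\|_*,\qquad
\lambda\|\theta-\theta_0\|_1\lesssim s_0\sqrt{(\log p)/n}\le\td s_0\log p\to0 .
\]
Up to $o_P(1)$ in total variation, $\Pi^\circ$ is therefore the law proportional to
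\begin{equation}\label{joint}
e^{R_\eta(\theta)}\,\Pi^\infty(d\theta\mid\Theta^0)\,L_\eta\,\Pi(d\eta).
\end{equation}
Here $L_\eta$ is as in Lemma \ref{l:rate} with $P=0$, and
\begin{align*}
R_\eta(\theta)&=u_\theta^TD_\eta(U-\mu_\eta)-u_\theta^T\mu_\eta-\tfrac12u_\theta^TD_\eta u_\theta\\
&=u_\theta^TD_\eta Z-u_\theta^T\Omega_\eta\bar\mu_\eta-\tfrac12u_\theta^TD_\eta u_\theta .
\end{align*}
Put $\zeta_\eta=\sup_{\Theta^0}|R_\eta|$.

Let $g$ be a centered Gaussian vector with covariance at most $2I$. Since $|u_\theta^TD_\eta g|\le\|\theta-\theta_0\|_1\|\bar X^TD_\eta g\|_\infty$, the supremum of $|u_\theta^TD_\eta g|$ over $\Theta^0$ has mean $O(\spn{D_\eta}s_0\log p)$. Its Lipschitz constant in $g$ is $O(\spn{D_\eta}\sqrt{s_0\log p})$. Also $|u_\theta^T\mu_\eta|+|u_\theta^TD_\eta\mu_\eta|\lesssim\|u_\theta\|b_n$. Gaussian concentration now gives
\begin{equation}\label{zeta}
\log\E e^{2\zeta_\eta}\lesssim\spn{D_\eta}s_0\log p+b_n\sqrt{s_0\log p}.
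\end{equation}
This holds under both laws in Lemma \ref{l:rate}. By the second expression for $R_\eta$, it also holds given $HU$ with $\sqrt2Z$ in place of $Z$.

By (B1), $\spn{D_\eta}\lesssim\td\{1+d_n(\eta,\eta_0)/\te\}$. So Lemma \ref{l:rate} applies to the $\eta$-marginal of \eqref{joint}. It suffices to treat \eqref{joint} with $\eta$ restricted to $\cH'=\cH_n\cap\cH(M\te)$ for a fixed $M\ge1$. On this set the right side of \eqref{zeta} tends to zero uniformly.

Given $HU$, the probability measure $\varpi_Z'\propto L_\eta\Pi(d\eta)$ on $\cH'$ has the form in Lemma \ref{l:dec}, with $B_\eta=D_\eta$ and $f_\eta(z)=z^T\Omega_\eta\bar\mu_\eta$. The function $G=e^{\zeta_\eta}-1$ is nonnegative and convex in $Z$, and $G^2\le e^{2\zeta_\eta}-1$. Hence $\int G\,d\varpi_Z'\to0$ in probability.

The $\theta$-marginal of \eqref{joint} has density proportional to $\int e^{R_\eta(\theta)}d\varpi_Z'$ with respect to $\Pi^\infty(\cdot\mid\Theta^0)$. This integral differs from one by at most $\int G\,d\varpi_Z'$, uniformly in $\theta$.
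\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bvm}]
By Theorem \ref{t:sel}, we may condition $\Pi^\circ$ on $S_\theta=S_0$. Then $\eta\sim\varpi_Z$. Given $\eta$, the law of $w$ is proportional to $e^{-\psi}\N(\hat w_\eta,\Gamma_\eta^{-1})$.

We first localize $\eta$. Integrating a density over $V_{S_0}$ gives the density of $V=(I-P_{S_0})U$. Thus $\varpi_Z(d\eta)\propto L_\eta e^{\ell_\eta-\ell_*}\Pi(d\eta)$, where $L_\eta$ is as in Lemma \ref{l:rate} with $P=P_{S_0}$, and $\ell_*=\log\int e^{-\psi}d\N(Q^TU,I)$. By Gaussian concentration, $\ell_\eta$ and $\ell_*$ are within $C\kappa_n^2$ of the corresponding means of $-\psi$. Also
\[
\hat w_\eta-Q^TU=\Gamma_\eta^{-1}Q^T(D_\eta V-\Omega_\eta\mu_\eta).
\]
Coupling the two normal laws, we get
\begin{align*}
|\ell_\eta-\ell_*|&\le C\kappa_n^2+\kappa_n\big(\|\hat w_\eta-Q^TU\|+\fro{\Gamma_\eta^{-1/2}-I}\big)\\
&\lesssim1+\sqrt n\,d_n(\eta,\eta_0)+\|Q^TD_\eta V\| .
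\end{align*}
The last term has a bounded Lipschitz constant, and its mean is $O(\sqrt n\,d_n(\eta,\eta_0))$ under both laws. So Lemma \ref{l:rate} applies, and it suffices to consider $\eta\in\cH'=\cH_n\cap\cH(M\te)$ for fixed $M$.

By Gaussian concentration again, the chi-square divergence of the conditional law of $w$ from $\N(\hat w_\eta,\Gamma_\eta^{-1})$ is at most $e^{C\kappa_n^2}-1\to0$. Under $\Pi^{\rm or}$, $w\sim\N(Q^TZ,I)$.

On the support $S_0$, $T\theta$ is an affine function of $\Lambda w$, for a matrix $\Lambda$ with at most $k$ orthonormal rows. For part (b), take $\Lambda=I$. Put $W_\eta=\Lambda\Gamma_\eta^{-1}Q^TD_\eta$. Under $\N(\hat w_\eta,\Gamma_\eta^{-1})$, the vector $\Lambda w$ has mean
\[
\Lambda Q^TZ+W_\eta(I-P_{S_0})Z+O(b_n)
\]
and covariance $I-W_\eta Q\Lambda^T$. By Pinsker's inequality, its total variation distance from $\N(\Lambda Q^TZ,I)$ is at most a constant times
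\[
\fro{W_\eta}+\|W_\eta(I-P_{S_0})Z\|+b_n .
\]
Apply \eqref{star} to $G(z,\eta)=\one_{\cH'}(\eta)\|W_\eta(I-P_{S_0})z\|$. The expected $\varpi_Z$-integral of the last display over $\cH'$ is then $O(\sup_{\cH'}\fro{W_\eta}+b_n)$. Finally, on $\cH'$ we have $\fro{W_\eta}\lesssim\sqrt k\,\td$ in part (a), and $\fro{W_\eta}\le2\fro{P_{S_0}D_\eta}$ in part (b).
\end{proof}

\subsection{Proof of Theorems \ref{t:low} and \ref{t:low2}}

\begin{proof}[Proof of Theorem \ref{t:low}]
Let $\tau=\min(1,t_n^{-1/2})$, $\varepsilon=Y-X\theta_0$ and $T_k=\varepsilon^TE_k\varepsilon-\tr E_k$. Draw $a\in\{-\tau,\tau\}^d$ with probability proportional to $\det(I+D_a)^{-1/2}e^{\tr D_a/2}$, and then draw the data. Given $\varepsilon$, the law of $a$ is proportional to $\prod_ke^{-a_kT_k/2}$, so its coordinates are independent. Let $a'$ be a conditionally independent copy. By the triangle inequality, it suffices to bound $\E\tv{\Pi_a^{\rm or}-\Pi_{a'}^{\rm or}}$ from below.

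Write $P=QQ^T$ with $Q^TQ=I$. Put $V=(I-P)\varepsilon$, $\Gamma_a=I+Q^TD_aQ$ and $g_a=Q^TD_aV$. In the coordinates $Q^TX(\theta-\theta_0)$, the law $\Pi_a^{\rm or}$ is $\N(\hat w_a,\Gamma_a^{-1})$, where $\hat w_a=Q^T\varepsilon+\Gamma_a^{-1}g_a$. The formula for the Hellinger affinity of two normal laws gives
\begin{equation}\label{aff}
\tv{\Pi_a^{\rm or}-\Pi_{a'}^{\rm or}}\ge1-\exp\big\{-c\big(\fro{\Gamma_a-\Gamma_{a'}}^2+\|\hat w_a-\hat w_{a'}\|^2\big)\big\}.
\end{equation}
We have
\[
g_a-g_{a'}=\Gamma_{a'}(\hat w_a-\hat w_{a'})+(\Gamma_a-\Gamma_{a'})\Gamma_a^{-1}g_a .
\]
On $\{\|g_a\|\le M\}$, the sum in \eqref{aff} is therefore at least $c_M\Xi$, where
\[
\Xi=\fro{\Gamma_a-\Gamma_{a'}}^2+\|g_a-g_{a'}\|^2=\Big\|\sum_k(a_k-a_k')x_k\Big\|^2,\qquad x_k=(Q^TE_kQ,\,Q^TE_kV).
\]
By \eqref{cube}, $\E\|g_a\|^2\le2C_0\tau^2t_n\le2C_0$. So $\Pr(\|g_a\|>M)$ is as small as we wish for large $M$. It remains to show that $\Xi\ge c$ with probability at least $c$.

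Let $\mathcal K=\{k:a_k\ne a_k'\}$. Given $\varepsilon$ and $\mathcal K$, the signs of $a_k-a_k'$ for $k\in\mathcal K$ are independent and uniform. The conditional second moment of $\Xi$ is at most three times its squared conditional mean. By the Paley--Zygmund inequality,
\[
\Xi\ge2\tau^2\sum_{k\in\mathcal K}\|x_k\|^2
\]
with conditional probability at least $1/12$.

Given $a$, the vector $Q^TE_kV$ is centered Gaussian, with mean square at least $\frac45\fro{Q^TE_k(I-P)}^2$. The same inequality shows that $\|x_k\|^2\ge\frac25\fro{PE_k}^2$ with probability at least $1/12$. By \eqref{cube}, $\E T_k^2\le C_0^2+4$, so $\Pr(|T_k|>C)\le1/24$ for a suitable $C$. Moreover,
\[
\Pr(k\in\mathcal K\mid\varepsilon)=\frac1{2\cosh^2(\tau T_k/2)} .
\]
Call $k$ good if $k\in\mathcal K$ and $\|x_k\|^2\ge\frac25\fro{PE_k}^2$. Each $k$ is then good with probability at least some $c_1>0$.

The sum of $\fro{PE_k}^2$ over good $k$ lies in $[0,t_n]$ and has mean at least $c_1t_n$. It is therefore at least $c_1t_n/2$ with probability at least $c_1/2$. Since $\tau^2t_n\ge\min(1,c_0)$, the claim follows.
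\end{proof}

\begin{proof}[Proof of Theorem \ref{t:low2}]
We first use a random design. Split $\{2,\dots,p\}$ into halves $I_1$ and $I_2$. Let the first column be $(1,0,\dots,0)^T$. For $j\in I_i$, let column $j$ be $(1,\gamma_ig_j^T)^T$, where $\gamma_i=i/100$ and the $g_j\sim\N(0,I_{n-1}/n)$ are independent. Let $\theta_0=(10\sqrt{\log p},0,\dots,0)^T$.

Since $n^{1/4}\log p=o(n)$, the usual restricted isometry bound shows that, with probability tending to one, $\|\sum_{j\ge2}v_jg_j\|^2/\sum_{j\ge2}v_j^2\in[1/2,2]$ whenever $1\le|S_v\setminus\{1\}|\le n^{1/4}$. On this event $\|X\|_*\asymp1$ and
\[
\|Xv\|^2\ge\Big(\sum_jv_j\Big)^2+\frac{\gamma_1^2}2\sum_{j\ge2}v_j^2 .
\]
Hence $\phi_1(M)\ge\phi_2(M)\gtrsim1$ for every fixed $M$.

Generate $Y=(y,Y')$ with variance one, where $y$ is the first coordinate. For $\sigma^2\in\{1,1+n^{-1/2}\}$, let $\Pi_\sigma^\infty$ be the mixture computed with $\sigma_0=\sigma$. We compare the weight of each support with that of $\{1\}$.

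The empty support has relative weight $O(p^{22}\sqrt n\,e^{-y^2/(2\sigma^2)})=o_P(1)$. For $2\le|S|=s\le K$, on $\mathcal E$,
\[
\|P_SY\|^2-y^2\le\|P_{F|S_0}(Y-X\theta_0)\|^2\le12(s+1)\log p .
\]
The supports of size $s$ thus have total relative weight $O(p^{s-21(s-1)+6(s+1)})=o(1)$.

The singletons in $I_i$ have total relative weight $|I_i|W_i$. Here $W_i=\int\bar L_i(x)\,\N(y,\sigma^2)(dx)$ and
\[
\bar L_i(x)=\frac1{|I_i|}\sum_{j\in I_i}\exp\Big\{\frac{\|Y'\|^2-\|Y'-x\gamma_ig_j\|^2}{2\sigma^2}\Big\}.
\]
Given $Y$, the mean of $\bar L_i(x)$ is
\[
f_i(x)=(1+z)^{-(n-1)/2}\exp\Big\{\frac{\|Y'\|^2}{2\sigma^2}\frac z{1+z}\Big\},\qquad z=\frac{x^2\gamma_i^2}{n\sigma^2}.
\]
Put $T_\sigma=(\|Y'\|^2/\sigma^2-n)/\sqrt n$, which is $O_P(1)$. Maximizing over $z$ shows that $\sup_xf_i(x)=O_P(1)$. So the range $|x-y|>\log n$ contributes $o_P(1)$ to $W_i$.

On the remaining range, $\sqrt n\,z\to c_i=i^2/100$ uniformly in probability. A Taylor expansion gives
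\[
\log f_i(x)=c_iT_\sigma/2-c_i^2/4+o_P(1).
\]
On the same range, with probability tending to one, the conditional variance of $\bar L_i(x)$ is at most
\[
|I_i|^{-1}\exp\{2x^2\gamma_i^2\|Y'\|^2/(n\sigma^4)\}\le p^{-1/2}.
\]
Hence $W_i=\exp(c_iT_\sigma/2-c_i^2/4)+o_P(1)$. It follows that the $\Pi_\sigma^\infty$-mass of the singletons in $I_2$ is $h(T_\sigma)+o_P(1)$, for a fixed continuous and strictly increasing function $h$.

The law of $Y$ does not depend on the $g_j$. By Markov's inequality, we can therefore fix deterministic designs for which (B2) and this expansion hold. Now $T_1$ converges in law to $\N(0,2)$, and $T_\sigma=T_1-1+o_P(1)$ for $\sigma^2=1+n^{-1/2}$. The distance between the two mixtures is thus at least $h(T_1)-h(T_1-1)+o_P(1)$, which does not tend to zero.

The two laws of $Y$ are mutually contiguous. If $\widehat\Pi$ approximated each mixture under its own law, it would approximate both under the first law. This is a contradiction.
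\end{proof}

\section{Proofs for the applications}

\subsection{Proof of Corollary \ref{c:ex}}
The proofs of Theorems 7--12 of \cite{JG} verify (B1), with the following values:
\begin{itemize}[itemsep=0pt]
\item missing components: $a_n\asymp c_n$ and $e_n=0$;
\item heteroskedastic regression: $a_n\asymp J$ and $e_n\lesssim J^{1-2\alpha}$;
\item all other models: $a_n\asymp1$ and $e_n=0$.
\end{itemize}
In Example \ref{e:fin}, $s_\star=s_0$.

Only the measurement error model has a nuisance mean. There $\mu_\eta$ and $\Omega_\eta$ have identical blocks. Let $H$ average over subjects. Then $H\mu_\eta=\mu_\eta$ and $H$ commutes with $\Omega_\eta$, so $b_n=0$. The map $\tilde\eta$ adds to the intercept the average of the fitted differences $X(\theta-\theta_0)$ over subjects, which is $O(\epsilon_n)$ on $\Theta_n(M)$. The intercept is bounded on $\cH_n$ and has a normal prior, so (B3$^*$) holds.

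In Example \ref{e:fin}, the recovery bounds in the same proofs show that $\cH_n$ shrinks to $\eta_0$ in a Euclidean space of fixed dimension $d$. Near $\eta_0$, the prior density is bounded above and below, and there is a norm $\|\cdot\|_n$ with
\[
d_n(\eta,\eta')\lesssim\|\eta-\eta'\|_n,\qquad d_n(\eta,\eta_0)\gtrsim\|\eta-\eta_0\|_n .
\]
For missing components and mixed effects, this is the norm inducing $d_n$. For measurement errors it is the Euclidean norm, and for parametric correlation it is $\sqrt{\overline m}$ times the Euclidean norm. Comparison of volumes bounds the covering numbers in (B4) by a constant, and the prior ratio by $C(\epsilon/\te)^d$. So (B4) holds with $\te=n^{-1/2}$, and $\td^2\asymp a_n/n$.

For sparse precision matrices, take $\te=\epsilon_n$, so that $\td\asymp\epsilon_n$.

For heteroskedastic regression, take $\te=\bar\epsilon_n\asymp\sqrt{(J\log n)/n}$. The local entropy is $O(J)$, since $d_n$ comes from a norm on a $J$-dimensional space. The bound on the prior ratio follows from Proposition \ref{p:JG}(ii). Also $e_n\lesssim J\te^2$. Thus (B4) holds, with $\td^2\asymp(J^2\log n)/n$.

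Columns (II) and (III) now express the conditions $s_0\td^2\to0$ and $\td s_0\log p\to0$. In Example \ref{e:fin}, the first of these follows from column (I).\qed

\subsection{Proof of Corollary \ref{c:iff}}
Put $d=m(m+1)/2$. On the support of the prior, $d_n(\Psi,\Psi')\asymp\fro{\Psi-\Psi'}$. This support lies in a Frobenius ball of radius $3\sqrt m$ and contains the ball of radius $1/6$ about $\Psi_0$. Comparison of volumes verifies Proposition \ref{p:JG} with $a_n=1$, $e_n=0$, $\mathcal G_n=\cH$ and $n\bar\epsilon_n^2=m^2\log n$. It also verifies (B4) with $\te=m/\sqrt n$. This gives the first assertions.

Let the design be balanced. The eigenvalues of $\Psi_0$ are bounded above and below, so the diagonal blocks of $P_{S_0}$ satisfy $\spn{\sum_iP_{ii}}\lesssim\spn{\mathcal W}$. The matrix $D_\eta$ has identical diagonal blocks $D$. On $\cH(M\te)$, therefore,
\[
\fro{P_{S_0}D_\eta}^2=\tr\Big(D^2\sum_iP_{ii}\Big)\lesssim\frac{m^2}n\cdot\frac{s_0}m=\frac{s_0m}n .
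\]
So $s_0m=o(n)$ implies \eqref{lev}.

For the converse, let $\mathbf e_1,\dots,\mathbf e_m$ be the standard basis of $\R^m$. In Theorem \ref{t:low}, take for the $E_k$ the matrices
\[
n^{-1/2}I_n\otimes\mathbf e_j\mathbf e_j^T,\qquad
(2n)^{-1/2}I_n\otimes(\mathbf e_j\mathbf e_l^T+\mathbf e_l\mathbf e_j^T)\quad(j<l).
\]
Then $\sum_kE_k^2=\frac{m+1}{2n}I$, so $t_n=s_0(m+1)/(2n)$.

For $a\in[-1,1]^d$, we have $D_a=I_n\otimes D$, where the entries of $D$ are at most $n^{-1/2}$ in absolute value. Hence $\spn D\le m/\sqrt n\le1/4$. The entries of
\[
I-(I+D)^{-1}=D-D(I+D)^{-1}D
\]
are at most $n^{-1/2}+2m/n\le2n^{-1/2}$ in absolute value, so the traces in \eqref{cube} are bounded by $3$. Finally, $\fro{PD_a}^2=\tr(D^2\mathcal W)\lesssim t_n$.

If $s_0m\ne o(n)$, Theorem \ref{t:low} applies along a subsequence. The matrices $\Psi_0=I+D$ that it produces have eigenvalues in $[3/4,5/4]$, so they are admissible.\qed

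\subsection{Proof of Corollary \ref{c:plm}}
Spline approximation gives a bounded vector $\beta_*$ with $\|\beta_*^TB_J-g_0\|_\infty\lesssim J^{-\alpha}$. Take $n\bar\epsilon_n^2=J\log n$, so that $J^{-\alpha}=o(\bar\epsilon_n)$. Since $1\le\tau^2\le n$, the set $\{\|\beta-\beta_*\|_\infty\le c\bar\epsilon_n\}$ has prior mass at least $e^{-CJ\log n}$. This gives condition (ii) of Proposition \ref{p:JG}.

Condition (i) holds with $a_n=1$ and $e_n=0$. Condition (iii) holds for
\[
\mathcal G_n=\{\|\beta\|_\infty\le n^M,\ n^{-M}\le\sigma^2\le e^{Mn\epsilon_n^2}\}
\]
with $M$ large. Condition (iv) follows from (B2), with $\eta_*$ given by $\beta_*$. Thus (B1) holds. As for heteroskedastic regression, (B4) holds with $\te=\bar\epsilon_n$, and $\td^2=(J\log n)/n$.

The matrix $\Omega_\eta$ is scalar, so $b_n^2\lesssim nJ^{-2\alpha}$. The map $\tilde\eta$ adds $v=(W_J^TW_J)^{-1}W_J^TX(\theta-\theta_0)$ to $\beta$. On $\Theta_n(M)\times\cH_n$, we have $\|v\|\lesssim\sqrt J\epsilon_n$ and $\|\beta\|\lesssim\sqrt J$. Therefore
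\[
\big|\log(d\Pi_\theta/d\Pi)\big|=\tau^{-2}\big|\beta^Tv-\|v\|^2/2\big|\lesssim J\epsilon_n/\tau^2\to0,
\]
which is (B3$^*$). Theorems \ref{t:mix}--\ref{t:bvm} now give the assertions.\qed

\end{document}
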